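\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{The least number of closed billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, up to reversal, the billiard trajectories in a smooth convex body in $\R^{m+1}$ which leave a given boundary point and return to it after $n$ reflections. For even $n$ we prove that the least possible number is exactly $mn/2$. This settles a conjecture of Farber, who obtained the bound $mn/2$ for generic billiards. For odd $n$ and $m\ge2$ we prove that there are at least $n$ trajectories, and that no lower bound tending to infinity with $m$ can hold.
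\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X\subset\R^{m+1}$, $m\ge2$, be the smooth boundary of a compact convex body, and let $A\in X$. A \emph{closed trajectory with $n$ reflections} is a broken line $A,x_1,\dots,x_n,A$ inscribed in $X$ which obeys the billiard reflection law at $x_1,\dots,x_n$. The group $\Z_2$ acts on closed trajectories by reversal. We write $N$ for the number of orbits and $S$ for the number of \emph{symmetric} trajectories, those fixed by reversal. If $n$ is even then $S=0$.

M.~Farber \cite[Theorem 1]{F} proved that for strictly convex $X$ one has $N\ge n$ if $m$ is odd and $N\ge[n/2]+1$ if $m$ is even. For even $n$ he also proved a bound of the form $\log_2n+m+O(1)$, and the bound $mn/2$ for \emph{generic} data, meaning that all closed trajectories are nondegenerate critical points of length. The estimates of \cite{F,FT} for periodic trajectories were later improved by R.~Karasev \cite{K}; see also \cite{BHTZ,M}. We know of no later improvement for closed trajectories.

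Our first aim is to remove the genericity assumption.

\begin{theorem}\label{lower}
Let $X\subset\R^{m+1}$, $m\ge2$, be a closed smooth convex hypersurface and let $A\in X$.

(I) If $n\ge2$ is even, then $N\ge mn/2$.

(II) If $n=2k+1$, then $S\ge1$ and
\[N\ge\max\{\,n,\ mk+1-(m-2)(S-1)\,\}.\]
\end{theorem}

\begin{theorem}\label{sharp}
For all $m\ge2$ and $n\ge1$ there are generic data $(X,A,n)$, with $X\subset\R^{m+1}$ an ellipsoid, such that $N=mn/2$ if $n$ is even, and $N=mk+1$, $S=1$ if $n=2k+1$.
\end{theorem}

Thus the minimum of $N$ for even $n$ is $mn/2$. In \cite[\S1]{F} it was conjectured that, for even $n$, one has $N\ge n+m-1$ when $m$ is odd and $N\ge n/2+m-1$ when $m$ is even. Theorem \ref{lower} implies this except when $n=2$ and $m$ is odd, and in that case Theorem \ref{sharp} disproves it.

For $n=2k+1$ Theorem \ref{sharp} suggests that the minimum should be $mk+1$. This is false in high dimensions for every $k\ge1$, even for generic data.

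\begin{theorem}\label{odd}
(I) For each odd $n$ there is a number $C(n)$ such that for every $m\ge2$ there are generic data $(X,A,n)$, with $X\subset\R^{m+1}$ of positive curvature, for which $N\le C(n)$.

(II) For $n=3$ and every $m\ge2$ there are $X\subset\R^{m+1}$ of positive curvature and $A\in X$ with $N=3$ and $S=2$.
\end{theorem}

Statement (II) of Theorem \ref{lower} is therefore attained in three situations: $S=1$ with any $m$ and $n$; $m=2$ with any $n$; and $n=3$, $S=2$ with any $m$. We do not determine the minimum of $N$ when $n\ge5$ is odd and $m\ge3$. It lies between $n$ and $\min\{mk+1,C(n)\}$, and our $C(n)$ is not explicit.

The proof of Theorem \ref{lower} does not estimate a Lusternik--Schnirelman category. We find $[n/2]$ separated blocks of degrees, each carrying a nonzero product in equivariant cohomology. A bound on the nullity shows that no trajectory contributes to two blocks, so the estimates from different blocks can be added.

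The ingredients have the following sources. The Betti numbers of the configuration space are taken from \cite{F}, and the local theory is due to Gromoll and Meyer \cite{GM}. The nullity bound is the fixed end version of one in \cite[\S3]{M}. Lusternik--Schnirelman theory is commonly combined with local homology in work on closed geodesics and Reeb orbits, see for instance \cite{GG}. Our comparison of indices at symmetric trajectories parallels the one used for brake orbits \cite{LZ}.

All cohomology has coefficients in $\Z_2$.

\section{\bf Local cohomology of closed trajectories}

Put $x_0=x_{n+1}=A$ and
\[G=\{(x_1,\dots,x_n)\in X^n:\ x_i\ne x_{i+1}\text{ for }0\le i\le n\}.\]
Let $T:G\to G$ be the reversal and $F$ its fixed point set. By \cite[Theorem 3]{F},
\begin{equation}\label{betti}
\sum_j t^j\dim H^j(G)=1+t^{m-1}+\dots+t^{(n-1)(m-1)}.
\end{equation}
For even $n$ the set $F$ is empty. For $n=2k+1$ it is parametrized by $(x_1,\dots,x_{k+1})$. It is then an iterated bundle with fibers $\R^m$, hence contractible.

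Write $l_i=|x_{i+1}-x_i|$, $u_i=(x_{i+1}-x_i)/l_i$, $L=\sum l_i$ and $P=\prod l_i$. The next lemma is a variant of \cite[Proposition 4.1]{FT}.

\begin{lemma}\label{compact}
(a) At a critical point of $L$ all chords are transverse to $X$. Thus the critical points are the closed trajectories.

(b) There is $\e>0$ such that $dL+\lambda\,d\log P\ne0$ whenever $P\le\e$ and $\lambda\ge0$. The same $\e$ serves for all convex data $C^1$-close to $(X,A)$.
\end{lemma}

\begin{proof}
The equation $dL+\lambda\,d\log P=0$ says that $w_{i-1}u_{i-1}$ and $w_iu_i$ have the same projection to $T_{x_i}X$ for $1\le i\le n$, where $w_i=1+\lambda/l_i$. Take a sequence of solutions with $P\to0$, for data converging to $(X,A)$. Rescale the weights so that $\max w_i=1$, and pass to limits of all $x_i,u_i,w_i$.

The shortest chord has limit weight $1$ and a limit direction tangent to $X$. By convexity, a limit direction tangent at one end of its chord is tangent at the other. If $w_i=1$ and $u_i$ is tangent, the equations force $w_{i\pm1}=1$ and $u_{i\pm1}=u_i$. So all limit directions coincide, contradicting $\sum l_iu_i=0$. This proves (b). The same propagation with $\lambda=0$ proves (a).
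\end{proof}

Let $f=-L+\chi(\log P)$, where $\chi$ is smooth, $\chi'\le0$, $\chi=0$ on $[\log\e,\infty)$ and $\chi\to\infty$ at $-\infty$. Then $f$ is proper, bounded below and $T$-invariant. It has the same critical points as $L$ and equals $-L$ near them. The critical points of $f|_F$ are the symmetric trajectories. In proving Theorem \ref{lower} we may assume, for the estimates of $N$, that there are finitely many critical points.

Put $M^c=\{f\le c\}$. The local cohomology of a critical point $x$ with $f(x)=c$ is $C^*(f,x)=H^*(M^c,M^c-x)$. Let $\mu$ be the index of $x$ and $\bar\mu$ the sum of its index and nullity. The splitting lemma gives a reduced function $f_0$ on the kernel of the Hessian. We define an interval of integers, the \emph{window} of $x$, by
\[
J(x)=\begin{cases}
\{\mu\}&\text{if $f_0$ has a local minimum at $0$},\\
\{\bar\mu\}&\text{if $f_0$ has a local maximum at $0$},\\
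[\mu+1,\ \max(\mu+1,\bar\mu-1)]&\text{otherwise}.
\end{cases}
\]
The shifting theorem \cite{GM} implies that $C^j(f,x)=0$ for $j\notin J(x)$, and also for $j\notin[\mu,\bar\mu]$; see \cite[Chapter I, \S5]{C}. Clearly $J(Tx)=J(x)$.

\begin{lemma}\label{window}
$\max J(x)-\min J(x)\le m-2$.
\end{lemma}

\begin{proof}
It suffices to show that $\bar\mu-\mu\le m$. The Hessian of $f$ is block tridiagonal. The block coupling $v\in T_{x_i}X$ with $v'\in T_{x_{i+1}}X$ is $l_i^{-1}\langle\pi_iv,\pi_iv'\rangle$, where $\pi_i$ is the orthogonal projection to $u_i^\perp$. This pairing is nondegenerate by Lemma \ref{compact}(a). Hence a vector $(v_1,\dots,v_n)$ in the kernel is determined by $v_1$.
\end{proof}

\begin{lemma}\label{half}
If $x\in F$ is critical and $C^j(f|_F,x)\ne0$, then
\[\min J(x)-1\le 2j\le\max J(x)+m+1.\]
\end{lemma}

\begin{proof}
The Hessian splits over the subspaces $V_\pm=\{v:v_{n+1-i}=\pm v_i\}$, and $V_+=T_xF$. In the coordinates $v_1,\dots,v_{k+1}$, the form on $V_-$ is the restriction of the form on $V_+$ to the subspace $v_{k+1}=0$, which has codimension $m$. With the obvious notation we get $0\le\mu_+-\mu_-\le m$ and $0\le\bar\mu_+-\bar\mu_-\le m$. Therefore
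\[\mu\le2\mu_+\le\mu+m,\qquad \bar\mu\le2\bar\mu_+\le\bar\mu+m.\]
In a chart where $T$ is orthogonal, the reduced function of $f|_F$ is a restriction of $f_0$. So $j=\mu_+$ in the first case of the definition of $J(x)$, and $j=\bar\mu_+$ in the second. In the third case $\mu_+\le j\le\bar\mu_+$, while $\mu=\min J(x)-1$ and $\bar\mu\le\max J(x)+1$.
\end{proof}

\section{\bf Equivariant cohomology in a block of degrees}

A \emph{block} is an interval $I=[d,d+m-1]$ with
\[d=i(m-1),\qquad 0\le i\le n-2,\qquad i\equiv n \pmod 2.\]
There are $[n/2]$ blocks, and consecutive blocks are at distance $m-1$. By Lemma \ref{window}, \emph{a window meets at most one block}. We fix a block $I$ and prove the following.

\begin{proposition}\label{block}
If no symmetric trajectory has a window meeting $I$, then at least $m$ critical orbits have windows meeting $I$.
\end{proposition}

For a pair $(Y,Z)$ of spaces with involution $T$, let $B=C^*(Y,Z)[\alpha]$ be the complex of polynomials in a variable $\alpha$ of degree one with singular cochains as coefficients. Its differential is $\delta+\alpha(1+T^*)$, and it computes the Borel cohomology $H_T^*(Y,Z)$. Restriction to the fixed pair maps $B$ onto $C^*(Y^T,Z^T)[\alpha]$, where the differential is just $\delta$.

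For $q\ge0$ let $B_q\subset B$ consist of the elements whose restriction involves only the powers $\alpha^i$ with $i<q$. These are subcomplexes, and $\alpha B_q\subset B_{q+1}$. They give a form of bigraded Bredon cohomology, but we need no results about that theory. Put
\[K^*(Y,Z)=H^*(B_0).\]
For a finite $\Z_2$-CW pair this is the cohomology of $(Y/T,(Z\cup Y^T)/T)$, so it is finite-dimensional. This applies to pairs of regular sublevel sets of $f$, and to $G$, which deformation retracts equivariantly onto such a set.

\begin{lemma}\label{global}
The map $\alpha^{m-1}:K^d(G)\to K^{d+m-1}(G)$ is nonzero.
\end{lemma}

\begin{proof}
The graded $\Z_2[\alpha]$-module $K^*(G)$ is a finite sum of cyclic modules, each occupying an interval of degrees $[a,b]$. The Gysin sequence
\[K^{j-1}(G)\xrightarrow{\alpha}K^j(G)\to H^j(G,F)\to K^j(G)\xrightarrow{\alpha}K^{j+1}(G)\]
shows that the Poincar\'e polynomial of $(G,F)$ is the sum of $t^a+t^b$ over these intervals. It equals \eqref{betti} for even $n$, and \eqref{betti} minus $1$ for odd $n$. In both cases $\sum_{j\le d}\dim H^j(G,F)$ is odd. So some interval has $a\le d<b$. As $b$ is a multiple of $m-1$, we have $b\ge d+m-1$.
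\end{proof}

Put $e=0$ if $n$ is even, and $e=(d+m-1)/2$ if $n$ is odd. In the second case $e$ is an integer with $1\le e\le d$. For $p\ge e$ define
\[h^p(Y,Z)=H^p(B_{p-e}).\]
These groups have natural maps $\alpha:h^p\to h^{p+1}$, and the sequence $h^p(Y,Z)\to h^p(Y)\to h^p(Z)$ is exact. The inclusions $B_0\subset B_q\subset B$ and the identity $B_{q+1}/\alpha B_q=C^*(Y,Z)$ give exact sequences
\begin{gather}
\bigoplus_{e\le j<p}H^j(Y^T,Z^T)\to K^p(Y,Z)\to h^p(Y,Z)\to\bigoplus_{e<j\le p}H^j(Y^T,Z^T),\label{s1}\\
\bigoplus_{j<e}H^j(Y^T,Z^T)\to h^p(Y,Z)\to H^p_T(Y,Z),\label{s2}\\
H^p(Y,Z)\to h^p(Y,Z)\xrightarrow{\alpha}h^{p+1}(Y,Z).\label{s3}
\end{gather}
Suppose that an equivariant map induces isomorphisms in the ordinary cohomology of the pairs and of the fixed pairs. Then it does so in $H_T^*$, and by the five lemma also in $K^*$ and $h^*$.

By \eqref{s1} the maps $K^p(G)\to h^p(G)$ are injective. So Lemma \ref{global} gives
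\begin{equation}\label{xi}
\xi\in h^d(G)\quad\text{with}\quad\alpha^{m-1}\xi\ne0.
\end{equation}

For a critical orbit $O$ at level $c$ put $h^*(O)=h^*(M^c,M^c-O)$, and use the same notation for the other theories. Suppose that $a<c<b$ and that $c$ is the only critical value in $[a,b]$. Excision and the second deformation lemma \cite[Chapter I, \S3]{C}, applied to $f$ and to $f|_F$, give
\begin{equation}\label{sum}
h^*(M^b,M^a)\cong\bigoplus_{f(O)=c}h^*(O),
\end{equation}
compatibly with $\alpha$. The same holds for $K^*$. In particular $K^p(O)=0$ for large $p$.

\begin{lemma}\label{local}
(a) If the window $J$ of $O$ misses $I$, then $h^p(O)=0$ for $p\in I$.

(b) If $O$ consists of two points, then $\alpha$ acts on $h^*(O)$ as zero.
\end{lemma}

\begin{proof}
(a) Suppose that $\max J\le d-1$. By Lemma \ref{half} the fixed pair has no cohomology in degrees $j>e$. (If $O$ is free, it has none at all.) So $h^p(O)=0$ for large $p$ by \eqref{s1}. By \eqref{s3}, $\alpha$ is injective on $h^p(O)$ for all $p\ge d$, and hence these groups vanish.

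Suppose that $\min J\ge d+m$. The Gysin sequence gives $H^p_T(O)=0$ for $p<d+m$. By Lemma \ref{half} the fixed pair has no cohomology in degrees $j<e$. Now apply \eqref{s2}.

(b) After excision the pair consists of two pieces exchanged by $T$. Then $h^p(O)=H_T^p(O)$ injects into $H^p(O)$, and this map kills multiples of $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
For a regular value $a$, let $t(a)$ be the number of critical orbits in $M^a$ whose windows meet $I$. Suppose that $t(a)\le m-1$ for all $a$. We claim that $\alpha^{t(a)}\xi$ vanishes on $M^a$.

This is clear when $M^a$ is empty. Assume it for $a$, and let $(a,b)$ contain one critical value. The restriction of $\alpha^{t(a)}\xi$ to $M^b$ comes from $h^p(M^b,M^a)$, where $p=d+t(a)\in I$. By \eqref{sum} and Lemma \ref{local}, this group is zero if $t(b)=t(a)$, and is annihilated by $\alpha$ in any case. The claim follows for $b$. For large $a$ it contradicts \eqref{xi}.
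\end{proof}

\section{\bf Proofs of Theorems \ref{lower} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{lower}]
For even $n$, Proposition \ref{block} applies to each of the $n/2$ blocks. No window meets two blocks, so (I) follows.

Let $n=2k+1$. The function $f$ attains its minimum at a critical point, the critical set is compact, and $\e$ may be taken arbitrarily small. Hence $L$ attains its maximum on $G$, at some point $x$. Doubling either half of $x$ gives two symmetric configurations whose average length is $L(x)$. So the maximum is attained at a symmetric trajectory, and $S\ge1$.

Assume $N<\infty$. The window of this trajectory is $\{0\}$, which meets no block. Thus at most $\min(k,S-1)$ blocks meet windows of symmetric trajectories. Each other block accounts for at least $m$ orbits.

Every block accounts for at least two orbits. Indeed, by \eqref{betti} and the Morse inequalities each of its endpoints lies in a window, and by Lemma \ref{window} no window contains both. Therefore
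\[N\ge1+mk-(m-2)\min(k,S-1),\]
which is (II).
\end{proof}

We shall twice use the following consequence of the implicit function theorem. Let $L_\tau$ be a smooth family of functions and $V$ a closed Bott nondegenerate critical manifold of $L_0$. Suppose that $\partial_\tau L_\tau|_{\tau=0}$ restricts to a Morse function on $V$. Then for small $\tau\ne0$ the critical points of $L_\tau$ near $V$ are nondegenerate and correspond bijectively to those of this restriction.

\begin{proof}[Proof of Theorem \ref{sharp}]
In the unit sphere the closed trajectories are
\[x_i=A\cos i\theta+a\sin i\theta,\qquad \theta=\frac{2\pi j}{n+1},\quad 1\le j\le\frac{n+1}2,\]
where $a\perp A$ is a unit vector. They form $[n/2]$ spheres $S^{m-1}$, on which $T$ acts by $a\mapsto-a$, together with one symmetric trajectory if $n$ is odd. These critical manifolds are Bott nondegenerate \cite[Proposition 4]{F}.

Let $\Lambda$ be a symmetric operator with $\Lambda A=0$ and with simple spectrum on $A^\perp$. Apply $1+\tau\Lambda$ to the sphere. On a critical sphere the derivative of length in $\tau$ is $\sum l_i\langle\Lambda u_i,u_i\rangle$, a positive multiple of $\langle\Lambda a,a\rangle$. This is a Morse function with $m$ antipodal pairs of critical points. By Lemma \ref{compact}(b), for small $\tau$ every closed trajectory is near one of the critical manifolds. The count follows.
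\end{proof}

\section{\bf Proof of Theorem \ref{odd} (I)}

Fix $n=2k+1$. By Theorem \ref{sharp} we may assume that $m\ge3$. We construct a hypersurface in $\R^4$ with a mirror symmetry and then rotate it into higher dimensions. Rotation produces spheres of closed trajectories. The main task is to ensure that $T$ acts antipodally on none of them.

Use coordinates $(q,z)$ with $q\in\R^2$ and $z=(z_1,z_2)$. Let $R$ be the reflection in $\Pi=\{z_2=0\}$. We consider closed hypersurfaces $X=\{\Phi=0\}$ and points $A\in X\cap\Pi$, where $\Phi$ is a smooth function of $(q,z_1,z_2^2)$ whose Hessian in $(q,z)$ is positive definite on a ball containing $X$. Write $\partial\Phi/\partial z_2=\sigma z_2$; then $\sigma>0$.

The reflection law reads $u_{i-1}-u_i=\lambda_i\nabla\Phi(x_i)$ with $\lambda_i>0$. So the numbers $\zeta_i=z_2(x_i)$ satisfy
\begin{equation}\label{rec}
\frac{\zeta_i-\zeta_{i-1}}{l_{i-1}}-\frac{\zeta_{i+1}-\zeta_i}{l_i}=\lambda_i\sigma(x_i)\zeta_i,\qquad\zeta_0=0.
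\end{equation}
The solutions of \eqref{rec} form a line. Call a closed trajectory $x$ \emph{bad} if $Rx=Tx$ and the solutions of \eqref{rec} have $\zeta_{k+1}=0$. Every trajectory with $Rx=Tx$ that is not contained in $\Pi$ is bad.

\subsection*{A plane table}
For an ellipse $\Gamma\subset\R^2$ and $y\in\Gamma$, let $\pi_i(y)$ be the $i$-th impact point of the trajectory leaving $y$ along the normal. For $A\in\Gamma$ put
\begin{align*}
W&=\{y:\ \pi_j(y)=A\text{ for some }1\le j\le k+1\},\\
W'&=\{\pi_i(y):\ \pi_j(y)=A,\ 1\le i\le j\le k+1\}.
\end{align*}

\begin{lemma}
One can choose $\Gamma$ and $A$ so that $W$ and $W'$ are finite and disjoint. In particular $A\notin W$.
\end{lemma}

\begin{proof}
The maps $\pi_i$ are analytic. Let $a>b$ be the semiaxes and put $c=1-2a^2/b^2$. Along the major axis the linearized billiard equation is $\xi_{i+1}+\xi_{i-1}=2c\xi_i$, and a normal start means $\xi_1=\xi_{-1}$. So at an end of this axis $|\pi_i'|=|p_i(c)|$, where $p_i$ is the Chebyshev polynomial.

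Take $c$ transcendental. Then each $\pi_j$ is nonconstant. Since $2p_ip_l=p_{i+l}+p_{|i-l|}$, we also have $\pi_l\circ\pi_i\not\equiv\pi_j$ for $i,j,l\ge1$. Hence each equation $\pi_l(\pi_i(y))=\pi_j(y)$ has finitely many solutions. Choose $A$ different from the resulting values $\pi_j(y)$, for $i,j,l\le k+1$.
\end{proof}

\subsection*{A thin ellipsoid with a tilted rim}
Write $\Gamma=\{Q=1\}$ with $Q$ a positive definite quadratic form. Let $\chi:\R^2\to[0,1]$ be smooth, equal to $1$ near $W$ and to $0$ near $W'\cup\{A\}$. Fix a small $\kappa>0$, depending only on $\Gamma$. Choose a smooth function $\psi(Z)=Z_1\psi_0(|Z|^2)$ on $\R^2$, supported in $|Z|\le\kappa$, with $\|\psi\|_{C^2}\le\kappa$ and $\psi_0(0)\ne0$. Put
\[\Phi_\e(q,z)=Q(q)-1+|z|^2/\e^2+\e^2\chi(q)\psi(z/\e^2).\]
The diagonal blocks of the Hessian are $D^2Q+O(\e^2)$ and a matrix $\ge\e^{-2}$, and the mixed block is bounded. So the Hessian is positive definite for small $\e$. With $Z=z/\e^2$ we have
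\begin{equation}\label{grad}
\nabla\Phi_\e=\bigl(\nabla Q+O(\e^2),\ 2Z+\chi\nabla\psi(Z)\bigr).
\end{equation}

\begin{proposition}\label{nobad}
For small $\e$ the hypersurface $\{\Phi_\e=0\}$ has no bad trajectory based at $(A,0)$.
\end{proposition}

\begin{proof}
Suppose that there are bad trajectories for a sequence $\e\to0$. Call a vertex \emph{perturbed} if $q\in\operatorname{supp}\chi$ and $|Z|\le\kappa$. At an unperturbed vertex the coordinate $z_1$ also satisfies \eqref{rec}. Hence
\begin{equation}\label{return}
\text{if $x_1,\dots,x_k$ are unperturbed, then }z(x_{k+1})=0.
\end{equation}
Pass to a subsequence along which the indices of the perturbed vertices are constant, $x_i\to(q_i,0)$ and $u_i\to(v_i,w_i)$. Let $\nu$ be the inward unit normal of $\Gamma$. By \eqref{grad} and the reflection law:
\begin{itemize}
\item if $q_i$ is inside $\Gamma$, then $|Z|\to\infty$ at $x_i$ and $v_i=v_{i-1}$;
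\item if $q_i\in\Gamma$, then $v_i-v_{i-1}$ is a nonnegative multiple of $\nu(q_i)$;
\item if $q_i\ne q_{i+1}$, then $w_i=0$ and $|v_i|=1$.
\end{itemize}
The relation $Rx=Tx$ gives $v_{k+1}=-v_k$. So $v_k=0$ if $q_{k+1}$ is inside $\Gamma$, and otherwise $v_k$ is a nonpositive multiple of $\nu(q_{k+1})$.

We shall magnify by the factor $\e^{-2}$ about points of $\Gamma$ converging to some $y$. The bodies then converge, smoothly on compact sets, to the product of the tangent line of $\Gamma$ at $y$ with
\begin{equation}\label{parab}
\{(s,Z):\ |\nabla Q(y)|\,s\ge|Z|^2+\chi(y)\psi(Z)\},
\end{equation}
where $s$ is the coordinate along $\nu(y)$.

\emph{Case 1: $q_0=\dots=q_{k+1}=A$.} The vectors $v_0,\dots,v_k$ are parallel to $\nu(A)$. The numbers $\langle v_i,\nu(A)\rangle$ are nondecreasing, the first is $\ge0$, and the last is $\le0$. So all these $v_i$ vanish.

Magnify about $A$. A line through the vertex of the paraboloid, perpendicular to its axis, meets \eqref{parab} only at the vertex. By induction all the magnified points $x_i$ tend to the vertex, and $w_0=\dots=w_k$. This is a unit vector, so $z(x_{k+1})\ne0$ for small $\e$. That contradicts \eqref{return}.

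\emph{Case 2: the points $q_0,\dots,q_{k+1}$ are not all equal.} By the rules above they trace a billiard trajectory in $\Gamma$ with at most $k+1$ chords. It starts at $A$ and arrives along the normal at $y=q_{k+1}\in\Gamma$. So $y\in W$, and its earlier vertices belong to $W'$.

Let $j\le k$ be the last index with $q_j\ne y$. Then $x_0,\dots,x_j$ are unperturbed, and $v_j,\dots,v_k$ are parallel to $\nu(y)$. By \eqref{return} there is a first perturbed vertex $x_l$, with $j<l\le k+1$.

Magnify about the point of $\Gamma$ nearest to $x_l$, and pass to a subsequence again. Let $i<l$ be the last index for which the magnified chord $x_ix_{i+1}$ has length tending to infinity; then $i\ge j$. Its limit is a ray in \eqref{parab}, so it is parallel to the axis.

The reflections at $x_{i+1},\dots,x_{l-1}$ converge to reflections in the unperturbed paraboloid. These exchange lines parallel to the axis with lines through the focus. Thus the limit line arriving at $x_l$ is of one of these two kinds. Since $|Z|\le\kappa$ at $x_l$, both this line and the normal make an angle $O(\kappa)$ with the axis. Therefore $\langle v_l,\nu(y)\rangle>0$.

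If $l\le k$, it follows that $\langle v_k,\nu(y)\rangle>0$, which is impossible. So $l=k+1$, and $Z=0$ at $x_{k+1}$ by \eqref{return}. The arriving limit line is then the axis, so $w_k=0$. But $Rx=Tx$ gives $u_k-u_{k+1}=u_k+Ru_k\to(2v_k,0,0)\ne0$. This vector must be parallel to
\[\lim\nabla\Phi_\e(x_{k+1})=(\nabla Q(y),\psi_0(0),0),\]
contradicting $\psi_0(0)\ne0$.
\end{proof}

\subsection*{General position}
Fix such an $\e$. The next argument is a symmetric version of the jet transversality method of \cite{PS}.

\begin{lemma}\label{generic}
After a small change of $\Phi_\e$ and $A$ within our class, all closed trajectories are nondegenerate, and each closed trajectory $x$ not contained in $\Pi$ satisfies $Rx_1\notin\{x_1,\dots,x_n\}$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials even in $z_2$ of degree at most $D$, with $D$ large, and let $\Phi=\Phi_\e+p$ for small $p\in\mathcal P$. The pairs $(p,A)$ with $A\in\Pi$ and $\Phi(A)=0$ form a manifold of dimension $\dim\mathcal P+2$. By Lemma \ref{compact}(b), the absence of bad trajectories is an open condition. We work near the original pair, where it holds.

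Sort the configurations $(x_0=A,x_1,\dots,x_n)$ in $\R^4$ into finitely many types, according to which relations $x_i=x_j$ and $x_i=Rx_j$ hold. A type is parametrized by representatives $y_0=A,y_1,\dots,y_s$ of the $R$-orbits of the vertices. The point $y_r$ has $d_r=3$ coordinates if it lies in $\Pi$, and $d_r=4$ otherwise. By Hermite interpolation, the map sending $(p,y)$ to $y$ and the 2-jets of $\Phi$ at the $y_r$ is a submersion. Here the jets at points of $\Pi$ are even in $z_2$.

For a closed trajectory, $\Phi$ vanishes at each $y_r$, and for $r\ge1$ the direction of $\nabla\Phi(y_r)$ is prescribed by $y$. These conditions define a semialgebraic set of jets of codimension at least $1+\sum_{r\ge1}d_r$. Its preimage has dimension at most $\dim\mathcal P+2$. Each of the following events lowers this bound by at least one.
\begin{enumerate}
\item \emph{$x_i=A$ for some $1\le i\le n$.} Then the direction of $\nabla\Phi(A)$ is prescribed too.
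\item \emph{The trajectory is degenerate.} The Hessian of $L$ is the restriction of $D^2L-\sum\lambda_iD^2\Phi(x_i)$ to the tangent spaces. For fixed points and 1-jets its determinant is a polynomial in the second derivatives. This polynomial is nonzero, as one sees by taking all $D^2\Phi(y_r)$ to be a large multiple of the identity.
\item \emph{Event (1) fails, $x_1\notin\Pi$, and $Rx_1=x_j$ with $1<j<n$.} Then $x_{j-1},x_j,x_{j+1}$ determine the normal at $x_1$. Together with $x_2$ they determine the line $x_1A$, and hence its intersection $A$ with $\Pi$. So $y_0$ is determined by $y_1,\dots,y_s$.
\end{enumerate}
Thus for almost all $(p,A)$ none of these events occurs.

A trajectory not contained in $\Pi$ has $x_1\notin\Pi$ by \eqref{rec}. The only remaining possibility is $Rx_1=x_n$. Then $Rx$ and $Tx$ have the same first chord, so they coincide and $x$ is bad. This has been excluded.
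\end{proof}

Let $C$ be the number of closed trajectories for these data. It is finite by Lemma \ref{compact}(b), and it depends only on $n$.

\subsection*{Raising the dimension}
For $m\ge4$ replace $z_2^2$ in $\Phi$ by $|z'|^2$, where $z'=(z_2,\dots,z_{m-1})$. The Hessian acquires only the eigenvalue $\sigma>0$, so we obtain a hypersurface of positive curvature in $\R^{m+1}$.

Along a closed trajectory all coordinates of $z'$ satisfy \eqref{rec}. So $z'(x_i)=\zeta_ia$ for a unit vector $a$. The critical set of $L$ therefore consists of the old trajectories in $\Pi$, and one sphere $S^{m-3}$ for each pair $\{x,Rx\}$ of old trajectories not in $\Pi$.

The Hessian of $L$ is the sum of the old Hessian and $m-3$ copies of a form whose kernel consists of the solutions of \eqref{rec} with $\zeta_{n+1}=0$. For a trajectory in $\Pi$ this form is a summand of the old Hessian, so it is nondegenerate. For the other trajectories its kernel is a line. Hence all the critical manifolds are Bott nondegenerate.

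Now add $\tau z_2\,\phi(q,z_1,|z'|^2)$ to $\Phi$. On a critical sphere the derivative of length in $\tau$ is the first coordinate of $a$ multiplied by
\[-\sum_i\lambda_i\zeta_i\phi(x_i).\]
By Lemma \ref{generic} this is a nonzero linear functional of $\phi$: take $\phi$ concentrated near $x_1$ and $Rx_1$. Choose $\phi$ on which none of these finitely many functionals vanishes. For small $\tau\ne0$ each sphere is replaced by two nondegenerate critical points. The resulting data are generic and have exactly $C$ closed trajectories. So we may take $C(n)=\max(C,n)$. \qed

\section{\bf Proof of Theorem \ref{odd} (II)}

We modify a long ellipsoid of revolution near one tip, and place $A$ at the other. The shape of the modification is given by the next lemma. Let $Y_+(r)>0>Y_-(r)$ be the two real solutions $t$ of $r=(t^{-3}-t)/2$.

\begin{lemma}\label{profile}
There are $r_1>1$ and a smooth function $\Omega(\eta)=g(|\eta|)\eta_1+b(|\eta|)$ on $\R^m$, with $g>0$ on $[0,r_1)$, $g=b=0$ on $[r_1,\infty)$ and $D^2\Omega\le3/4$, such that $\nu(r)=-r+\partial_1\Omega(re_1)$ has the following properties:
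\begin{enumerate}
\item[(a)] $\nu>Y_-$;
\item[(b)] $Y_+-\nu$ vanishes only at $0$, where it has a nondegenerate minimum;
\item[(c)] $Y_++Y_--2\nu$ has exactly one zero, and it is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U(r)=Y_+(r)+r$ and $V(r)=(U(r)-U(-r))/2$. With $t=Y_+(r)$ we have
\[U=\frac{t^{-3}+t}2\ge2\cdot3^{-3/4}>\frac34,\qquad U'=\frac{3-t^4}{3+t^4}.\]
So $U''>0$, $|V'|<1$, and $U(r)>1+r/2$ for $r\ne0$. For $r>0$ and $t'=Y_+(-r)$ we have $t<1$ and $2V=t-t'^{-3}=t^{-3}-t'$. Vanishing of $V$ would give $t=t^9$. As $V'(0)=1/2$, we get $0<V<1/2$ for $r>0$.

Choose $20<r_0<r_1$ and a smooth function $\omega$ with $\omega'\le1/2$ as follows.
\begin{itemize}
\item It vanishes for $r\le-3$, equals $1+r/2$ on $[-1,1/2]$, is nondecreasing for $r\le20$, and never exceeds $3/2$.
\item It is positive on $[0,r_0)$ and zero at $r_0$. At the points of $[0,r_0]$ where $\omega\le1/2$ we have $\omega'<-1$.
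\item It takes values in $[-1/2,0)$ on $(r_0,r_1)$, vanishes for $r\ge r_1$, and has total integral zero.
\end{itemize}
Let $w(r)=\int_{-\infty}^r\omega$, and put
\[g(r)=\frac{w(r)-w(-r)}{2r},\qquad b(r)=\frac{w(r)+w(-r)}2.\]
These are smooth even functions with the required sign and support, and $\nu=-r+\omega$. The functions in (a), (b), (c) are $\nu-Y_-=\omega+U(-r)$, $U-\omega$ and $2(V-\omega)$. So the three properties follow from the bounds on $U$ and $V$.

It remains to bound $D^2\Omega$. Let $r=|\eta|$ and $c=\eta_1/r$. Up to a term of norm at most $2|g'|$, the Hessian is diagonal in polar coordinates, with radial and angular entries
\[\frac{1+c}2\,\omega'(r)+\frac{1-c}2\,\omega'(-r),\qquad\frac{\omega(r)-\omega(-r)}{2r}.\]
Both are at most $1/2$. For $r\le20$ the formula $g'=\frac12\int_{-1}^1\tau\omega'(r\tau)\,d\tau$ gives $|g'|\le1/8$. For $r\ge20$ the formula $rg'=(\omega(r)+\omega(-r))/2-g$ gives $|g'|\le1/10$.
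\end{proof}

\subsection*{The hypersurface}
Let $E=\{(s,y)\in\R\times\R^m:s^2+|y|^2/\e^2=1\}$, $A=(-1,0)$ and $A'=(1,0)$. Put $\eta=y/\e^3$. We obtain $X$ by replacing the cap $\Sigma_0=E\cap\{s>0,\ |\eta|<r_1\}$ with the graph $\Sigma$ of
\[s=\sqrt{1-\e^4|\eta|^2}+\e^4\Omega_\beta(\eta),\qquad\Omega_\beta=\Omega+(\beta_0\eta_1+\beta_1|\eta|^2)\chi(|\eta|).\]
Here $\chi$ is a cutoff equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The parameter $\beta=\beta(\e)\to0$ is chosen below. For small $\e$ and $\beta$ the curvature of $X$ is positive. The inward normal along $\Sigma$ has direction
\[\bigl(-1,\ \e(-\eta+\nabla\Omega_\beta+O(\e^4))\bigr).\]
By strict convexity, a line through a point of $X-\Sigma$ meets $\Sigma$ exactly when it meets $\Sigma_0$.

A trajectory of $E$ starting at $A$ lies in a plane containing the axis. Parametrize the ellipse in that plane by
\[\gamma(t)=\Bigl(\frac{t^2-1}{t^2+1},\frac{2\e t}{t^2+1}\Bigr),\qquad A=\gamma(0),\quad A'=\gamma(\infty).\]
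The chord from $\gamma(t)$ to $\gamma(t')$ lies on the line
\begin{equation}\label{line}
(tt'-1)s+(t+t')y/\e=1+tt'.
\end{equation}
All chords of a trajectory touch one confocal conic. By \eqref{line} this means that
\[\mathcal I(t,t')=\frac{4tt'+\e^2(tt'-1)^2}{(t-t')^2}\]
is conserved. For a trajectory with parameters $0,t_1,t_2,\dots$ its value is $\e^2/t_1^2$, and
\begin{equation}\label{t2}
t_2=\frac{2t_1\bigl((2-\e^2)t_1^2+\e^2\bigr)}{\e^2(1-t_1^4)}.
\end{equation}

Consider a ray from $A$ reflected at $\gamma(t)$ towards $\Sigma$. Then $1/t_2=O(\e^2)$, so by \eqref{t2} the number $|t|$ lies in a fixed compact subset of $(0,\infty)$. As $\e\to0$, the coordinate $\eta$ of the impact point converges smoothly to $(t^{-3}-t)/2$. The direction from that point back to $\gamma(t)$ is $(-1,\e Y)$, where $Y$ converges smoothly to $t$.

In particular, in the plane spanned by the axis and $e_1$, exactly two such rays reach the point $\eta=re_1$. Their backward directions are $(-1,\e Y_\pm^\e(r))$. Write the normal there as $(-1,\e\nu^\e(r))$. The functions $Y_\pm^\e$ and $\nu^\e$ on $[-r_1,r_1]$ depend smoothly on $(\e,\beta)$, and at $(0,0)$ they equal $Y_\pm$ and $\nu$.

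For $\e=0$ the value and the derivative of $Y_+^\e-\nu^\e$ at $r=0$ are $-\beta_0$ and $-2\beta_1$. Using the implicit function theorem, choose $\beta(\e)$ so that both vanish. By Lemma \ref{profile}(b), for small $\e$ the point $r=0$ is then the only zero of $Y_+^\e-\nu^\e$.

\subsection*{The closed trajectories}
Let $(x_1,x_2,x_3)$ be a closed trajectory.

\emph{Case 1: no vertex lies in $\Sigma$.} Then it is a trajectory of $E$, and conservation of $\mathcal I$ gives $t_3=\pm t_1$. Suppose that $t_3=-t_1$. Applying \eqref{t2} from both ends gives $t_2=\infty$, so $x_2=A'\in\Sigma_0$, which is impossible. Suppose that $t_3=t_1$. Then $x_1x_2$ is normal to the ellipse, so it meets the segment between the foci. This is impossible too, since the first chord misses that segment and the property is preserved by reflections. So Case 1 does not occur.

\emph{Case 2: $x_1$ or $x_3$ lies in $\Sigma$,} say $x_1$. The chord $x_1x_2$ has direction $(-1,O(\e))$, so $x_2\notin\Sigma$. We claim that $x_3$ is within $O(\e^3)$ of $A'$.

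This is clear if $x_3\in\Sigma$. Otherwise $A,x_3,x_2$ is the start of a trajectory of $E$ whose next vertex lies in $\Sigma_0$. Denote its parameters by $0,t_1,t_2,t_3$, so that $1/t_3=O(\e^2)$. The slope of the last chord is $O(\e)$, and \eqref{line} gives $t_2=O(1)$. Hence $\e^2/t_1^2=\mathcal I(t_2,t_3)=O(\e^2)$, and $|t_1|$ is bounded away from zero. Now \eqref{t2} and $t_2=O(1)$ give $1/t_1=O(\e^2)$, which proves the claim.

Both chords at $x_2$, and so the normal there, make an angle $O(\e)$ with the axis. Thus $x_2$ is within $O(\e^3)$ of $A$. Use the coordinates $y(x_i)$ on a product of three balls of radius $O(\e^3)$ containing all such trajectories. There $L$ differs from $2s(x_1)-2s(x_2)+2s(x_3)$ by a function with bounded Hessian. The Hessian of this last expression is at most $-c\e^{-2}$ for some $c>0$. So $L$ is strictly concave there. Case 2 therefore contains at most one trajectory, and it is symmetric.

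\emph{Case 3: only $x_2$ lies in $\Sigma$.} Let $\eta$ be its coordinate. If $\eta=0$, rotational symmetry shows that the directions from $x_2$ to $x_1$ and $x_3$ are $(-1,\e Y)$ and $(-1,\e Y')$ with $|Y|=|Y'|=Y^\e_+(0)$. The reflection law gives $Y+Y'=2\nu^\e(0)e_1=2Y_+^\e(0)e_1$. So $Y=Y'=Y_+^\e(0)e_1$, and we get one symmetric trajectory.

If $\eta\ne0$, both chords at $x_2$ lie in the plane spanned by the axis and $\eta$. So does the normal, whence $\nabla\Omega_\beta(\eta)$ is parallel to $\eta$. Modulo $\eta$ this gradient is $(g+\beta_0\chi)e_1$, and $g+\beta_0\chi>0$. Therefore $\eta=re_1$ with $r\ne0$.

The equality $x_1=x_3$ would mean $\nu^\e(r)=Y^\e_\pm(r)$, which is excluded by Lemma \ref{profile}(a) and the choice of $\beta$. So $x_1\ne x_3$, and the reflection law reads
\[\arctan(\e Y^\e_+)+\arctan(\e Y^\e_-)=2\arctan(\e\nu^\e).\]
After division by $\e$ this converges smoothly to $Y_++Y_-=2\nu$. By Lemma \ref{profile}(c) it has at most one solution for small $\e$.

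Altogether there are at most two symmetric trajectories and at most one other orbit. Since $N\ge3$ by Theorem \ref{lower}, we have $N=3$ and $S=2$. \qed

\begin{thebibliography}{BHTZ}

\bibitem[BHTZ]{BHTZ} P.~Blagojevi\'c, M.~Harrison, S.~Tabachnikov, G.~Ziegler, \emph{Counting periodic trajectories of Finsler billiards}, arXiv:1712.07930.

\bibitem[C]{C} K.-C.~Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, 1993.

\bibitem[F]{F} M.~Farber, \emph{Topology of billiard problems, II}, Duke Math. J. \textbf{115} (2002), 587--621; arXiv:math/0006085.

\bibitem[FT]{FT} M.~Farber, S.~Tabachnikov, \emph{Topology of cyclic configuration spaces and periodic trajectories of multi-dimensional billiards}, Topology \textbf{41} (2002), 553--589.

\bibitem[GG]{GG} V.~Ginzburg, B.~G\"urel, \emph{Lusternik--Schnirelmann theory and closed Reeb orbits}, arXiv:1601.03092.

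\bibitem[GM]{GM} D.~Gromoll, W.~Meyer, \emph{On differentiable functions with isolated critical points}, Topology \textbf{8} (1969), 361--369.

\bibitem[K]{K} R.~Karasev, \emph{Periodic billiard trajectories in smooth convex bodies}, Geom. Funct. Anal. \textbf{19} (2009), 423--428.

\bibitem[LZ]{LZ} C.~Liu, D.~Zhang, \emph{Iteration theory of $L$-index and multiplicity of brake orbits}, arXiv:0908.0021.

\bibitem[M]{M} M.~Mazzucchelli, \emph{On the multiplicity of non-iterated periodic billiard trajectories}, Pacific J. Math. \textbf{252} (2011), 181--205.

\bibitem[PS]{PS} V.~Petkov, L.~Stoyanov, \emph{Geometry of reflecting rays and inverse spectral problems}, Wiley, 1992.

\end{thebibliography}

\end{document}
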